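\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linktocpage=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Ori}{\mathrm{Ori}}
\newcommand{\Tors}{\mathrm{Tors}_\Z}
\newcommand{\hBord}{h\mathrm{Bord}^{G_\nabla}}

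\begin{document}

\title[Differential pushforwards and holonomy on a Thom space]
{Differential pushforwards, the Anderson dual to bordism theories, and holonomy on a Thom space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Yamashita says that pushforwards in generalized differential cohomology refine the Anderson duals to multiplicative genera.
We give a short proof of it in its original generality.
The pushforwards in question are the holonomies, along spheres, of a single differential cohomology class on a Thom space.
One representative of this class then gives the required isomorphism by an explicit formula, which is checked by Stokes' theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Yamashita \cite{Y}, which concerns the Anderson dual $I\Omega^G$ to stable tangential $G$-bordism.
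Freed and Hopkins \cite[Conjecture 8.37]{FH} expect $I\Omega^G$ to classify invertible quantum field theories on $G$-manifolds up to deformation.
Yamashita and Yonekura \cite{YY} built a differential extension $\widehat{I\Omega^G_\dR}$ whose elements are pairs $(\omega,h)$.
Here $h$ is an $\R/\Z$-valued function on closed $G$-manifolds with connection, thought of as the phase of a partition function, and the form $\omega$ measures its variation along bordisms.
Many such functions are {\it differential pushforwards}, and the theorem determines the maps of spectra that they represent.

We begin with the settings.
Let $G$ be multiplicative tangential structure groups, and let $E$ be a ring spectrum which is {\it rationally even}, meaning that $E^j(\pt)\otimes\R=0$ for odd $j$.
Let $\cG\colon MTG\to E$ be a map of ring spectra, and let $n$ be an integer with $E^{1-n}(\pt)\otimes\R=0$.
Write $\widehat E$ for the Hopkins-Singer differential extension of $E$ \cite{HS}.
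Pushing forward to a point and then pairing with $IE^n(\pt)$ defines a natural transformation (Definition \ref{def_Phi})
\begin{align*}
\Phi_\cG\colon \widehat E^*(-)\otimes IE^n(\pt)\to(\widehat{I\Omega^G_\dR})^{*+n}(-).
\end{align*}

\begin{thm}[{\cite{Y}; =Theorem \ref{thm_main}}]\label{thm_intro}
Let $X$ be a manifold, $k\in\Z$, $\widehat e\in\widehat E^k(X)$ and $\beta\in IE^n(\pt)$, and put $e=I(\widehat e)$.
Then $I(\Phi_\cG(\widehat e\otimes\beta))\in(I\Omega^G)^{k+n}(X)$ is the class of
\begin{align*}
X^+\wedge MTG\xrightarrow{e\wedge\cG}\Sigma^kE\wedge E\xrightarrow{\mathrm{multi}}\Sigma^kE\xrightarrow{\beta}\Sigma^{k+n}I\Z.
\end{align*}
\end{thm}

The manifold $X$ may be noncompact, and no finiteness is assumed for the homotopy groups of $E$ or $MTG$.

\begin{ex}[Subsection \ref{subsec_examples}]
For $MT\mathrm{SO}\to H\Z$ the theorem identifies the class defined by the holonomy of a line bundle.
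For $MT\mathrm{Spin}^c\to K$ it identifies the class defined by reduced eta invariants.
\end{ex}

Next we compare the two proofs.
In \cite{Y}, a Hopkins-Singer differential orientation is chosen for every cycle, and for a map $W\to[0,1]$ on every bordism.
These choices are assembled into a functor to the fundamental groupoid of a differential function complex.
To recognize this functor as the pushforward, two constructions of pushforwards are compared using the product on $\widehat E$ at the cochain level \cite[Appendix A.2, A.3]{Y}.

We take the product only once, and before choosing any cochains.
The product of $\widehat e$ with a universal differential Thom class is a class on a Thom space $T$ approximating $X^+\wedge MTG$.
We apply $\beta$ and represent the result by one differential function $(u,b,\zeta)$ from $T$ to a space of the spectrum $I\Z$, with its fundamental cocycle $\kappa$.
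For a Pontryagin-Thom collapse $s\colon S^q\to T$ and a nullhomotopy $D$ of $u\circ s$, the real number
\begin{align}\label{eq_intro}
\langle b,s\rangle+\langle\kappa,D\rangle
\end{align}
lifts the value of $h$ on the corresponding cycle.
This formula is the isomorphism that the theorem asks for.
It is natural in $s$ because $b$ does not depend on $s$.
We therefore need neither orientations of the maps $W\to[0,1]$, nor a cochain formula for the product, nor the comparison of pushforwards.
From \cite{Y} we take only the definition of $\Phi_\cG$.

Several ingredients are due to others.
The description of $I\Z$ by Picard groupoids is from \cite{HS}, and its use for this problem, together with differential functions, is from \cite{YY,Y}.
Formula \eqref{eq_intro} is modeled on the passage from differential cocycles to differential characters in ordinary cohomology \cite{CS}, \cite[Section 3]{HS}; see \cite{FR} for characters in other theories.
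The use of manifolds approximating classifying spaces, and of the vanishing of their odd cohomology, follows \cite{BS}, \cite[Sections 4.8--4.10]{Bunke} and \cite[Appendix A.1]{Y}.
For $K$-theory, related comparisons on torsion classes are the index theorems of Freed-Melrose \cite{FM} and Bunke \cite{BunkeEta}.
Later work treats differential pairings for $\mathrm{TMF}$ \cite{TY} and a twisted version of $\Phi_\cG$ for $K$-theory \cite{HL}.
We know of no earlier proof of Theorem \ref{thm_intro} besides the one in \cite{Y}.

Section \ref{sec_prelim} explains how a pair $(\omega,h)$ determines a map of spectra.
Subsection \ref{subsec_HS} recalls the definition of $\Phi_\cG$.
The proof occupies Subsections \ref{subsec_hol} and \ref{subsec_proof}, and Subsection \ref{subsec_examples} contains examples.

\subsection{Notations and Conventions}
\begin{itemize}
\item Manifolds are smooth and may have corners. We write $X^+$ for $X$ with a disjoint base point.
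\item A spectrum $A=\{A_j\}$ satisfies $A_j=\Omega A_{j+1}$, and smash products are spectrified.
We put $V_A^\bullet=A^\bullet(\pt)\otimes\R$, and write $A\R$ and $A\R/\Z$ for the smash products of $A$ with Moore spectra.
The Chern-Dold character is denoted by $\ch$.
\item Forms and cochains with graded coefficients carry the total degree.
Singular cochains are normalized, and forms are regarded as cochains on smooth simplices.
\item For a real vector bundle $V\to Z$, we write $\overline V$ for its Thom space and $\Ori(V)$ for its orientation line bundle.
A map into $\overline V$ is {\it smooth} if it is smooth on the preimage of $V$.
Fiber integration satisfies $\int_{V/Z}\eta\wedge\alpha=\eta\wedge\int_{V/Z}\alpha$ for forms $\eta$ on $Z$.
\item We identify $S^q=\overline{\R^q}=[0,1]^q/\partial[0,1]^q$.
Concatenation of pointed maps on $S^q$ is written $s+s'$.
The value of a cochain $b$ on the image of the product fundamental chain of $S^q$ or $[0,1]\times S^q$ under a map $s$ is written $\langle b,s\rangle$.
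\item The structure maps of any differential cohomology theory are written $R$, $I$ and $a$.
\end{itemize}

\section{Preliminaries from \texorpdfstring{\cite{YY}}{Yamashita-Yonekura}}\label{sec_prelim}

The spectrum $I(\R/\Z)$ represents $\mathrm{Hom}(\pi_*(-),\R/\Z)$, and $I\Z$ is the homotopy fiber of $H\R\to I(\R/\Z)$.
We put $IE=F(E,I\Z)$ and $I\Omega^G=F(MTG,I\Z)$.
The space $I\Z_1$ is connected and has fundamental group $\Z$.

Tangential structure groups $G$ consist of compact Lie groups $G_d$ with compatible homomorphisms $G_d\to G_{d+1}$ and $G_d\to\mathrm O(d)$.
The spectrum $MTG$ is the Thom spectrum of the negative of the universal stable bundle, of virtual rank zero, over $BG=\operatorname{hocolim}_dBG_d$.

A {\it differential stable $G$-structure} on a vector bundle $V$ is a principal $G_d$-bundle $P$ with connection and an isomorphism of $P\times_{G_d}\R^d$ with a stabilization of $V$.
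A {\it differential stable normal $G$-structure} has instead a trivialization of $(P\times_{G_d}\R^d)\oplus V$.
Both are taken up to increasing $d$.
Two structures are {\it homotopic} if they differ by a homotopy of the isomorphism or the trivialization.
For either kind of structure $g$, the Chern-Weil map $\cw_g$ of the connection turns coefficients in $H^\bullet(MTG;\R)$ into $\Ori(V)$-valued forms.

Let $X$ be a manifold and $N\ge0$.
The Picard groupoid $\hBord_{N-1}(X)$ has as objects the {\it cycles} $(M,g,f)$, where $M$ is a closed $(N-1)$-manifold, $g$ is a differential stable $G$-structure on $TM$, and $f\colon M\to X$ is smooth.
Its morphisms are bordism classes of bordisms.
An element of $(\widehat{I\Omega^G_\dR})^N(X)$ is a pair $(\omega,h)$, where $\omega\in\Omega^N_{\mathrm{clo}}(X;H^\bullet(MTG;\R))$ and $h$ is an additive $\R/\Z$-valued function on cycles such that
\begin{align}\label{eq_compatibility}
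h(M_+,g_+,f_+)-h(M_-,g_-,f_-)\equiv\int_W\cw_{g_W}(f_W^*\omega)\pmod\Z
\end{align}
for every bordism $(W,g_W,f_W)$ from $(M_-,g_-,f_-)$ to $(M_+,g_+,f_+)$.

Let $\Tors$ be the Picard groupoid of $\Z$-torsors.
We use two kinds of functors to it.
\begin{itemize}
\item A pair $(\omega,h)$ gives $F_{(\omega,h)}\colon\hBord_{N-1}(X)\to\Tors$.
It sends a cycle to the set of real lifts of $h(M,g,f)$.
A bordism acts by adding the integral in \eqref{eq_compatibility}, and the monoidal structure is addition.
\item A map of spectra $U\colon Y\to\Sigma^NI\Z$ gives $F_U\colon\pi_{\le1}(Y_{1-N})\to\Tors$.
It sends $y$ to the set of homotopy classes of paths in $I\Z_1$ from the base point to $U(y)$.
A morphism acts by composition of paths, and the monoidal structure is the loop sum.
\end{itemize}

\begin{fact}\label{fact_model}
\begin{enumerate}
\item \textup{(\cite[Corollary B.17]{HS}, \cite[Fact 2.6]{YY})}
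The assignment $U\mapsto F_U$ is a bijection from $[Y,\Sigma^NI\Z]$ to the isomorphism classes of functors of Picard groupoids $\pi_{\le1}(Y_{1-N})\to\Tors$.
\item \textup{(\cite[Lemma 3.10]{YY})}
The Pontryagin-Thom construction is an equivalence of Picard groupoids $\hBord_{N-1}(X)\simeq\pi_{\le1}((X^+\wedge MTG)_{1-N})$.
\end{enumerate}
\end{fact}

By definition \cite[Subsection 4.2]{YY}, the class $I(\omega,h)\in(I\Omega^G)^N(X)$ is the unique $U$ such that $F_U\simeq F_{(\omega,h)}$ under this equivalence.\footnote{
The references use the target $(\R\to\R/\Z)\simeq\pi_{\le1}(I\Z_1)$.
We have composed with the equivalence $x\mapsto\mathrm{Hom}(0,x)$ from either groupoid to $\Tors$.}

\section{Pushforwards as holonomies and the Anderson duality}\label{sec_main}

Throughout this section, $G$, $E$, $\cG$ and $n$ are as in the Introduction, and we fix $\beta\in IE^n(\pt)$.

\subsection{Preliminary--The transformation \texorpdfstring{$\Phi_\cG$}{Phi}}\label{subsec_HS}

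This subsection contains only the definitions needed to state the theorem.

We start with the model of \cite[Section 4]{HS}.
A cochain on a spectrum $A$ is a sequence of reduced cochains on the spaces $A_j$ which correspond under the slant product with $S^1$.
Fix a {\it fundamental cocycle} $\iota_A\in Z^0(A;V_A^\bullet)$, that is, one representing $\ch$.
A class in $\widehat A^j(X)$ is represented by a {\it differential function} $(c,b,\zeta)$, where $c\colon X\to A_j$ is continuous, $b\in C^{j-1}(X;V_A^\bullet)$, $\zeta\in\Omega^j_{\mathrm{clo}}(X;V_A^\bullet)$ and\footnote{
For the sign used in \cite{Y}, replace $b$ by $-b$.}
\begin{align*}
\delta b=\zeta-c^*\iota_A.
\end{align*}
Two differential functions are identified if they are the ends of one on $[0,1]\times X$ whose form is pulled back from $X$.
The structure maps are $I[c,b,\zeta]=[c]$, $R[c,b,\zeta]=\zeta$ and $a(\alpha)=[*,\alpha,d\alpha]$.

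For a vector bundle $V$ over a manifold, the same definition with pointed maps on $\overline V$, reduced cochains and properly supported forms gives $\widehat A^j(\overline V)$ \cite[Section 4.3]{HS}.
Extension by zero along an open embedding is pullback by the collapse map.
The desuspension is
\begin{align*}
\int_{S^q}\colon\widehat A^j(\overline{\R^q})\to\widehat A^{j-q}(\pt),\qquad
[c,b,\zeta]\mapsto\Bigl[c,\ \langle b,\mathrm{id}_{S^q}\rangle,\ \int_{\R^q}\zeta\Bigr],
\end{align*}
where on the right $c$ is a point of $\Omega^qA_j=A_{j-q}$.

A differential function with $\zeta=0$ amounts to a map into the homotopy fiber of $\iota_A\colon A\to A\R$.
This gives the identification \cite[(4.57)]{HS}
\begin{align}\label{eq_flat}
\ker\bigl(R|_{\widehat A^j(X)}\bigr)\simeq(A\R/\Z)^{j-1}(X),
\end{align}
under which $a$ and $I$ come from the last two maps of the cofiber sequence
\begin{align}\label{eq_cofiber}
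A\to A\R\to A\R/\Z\to\Sigma A.
\end{align}
Since $V_E^{1-n}=0$, we get $\widehat E^{1-n}(\pt)\simeq\pi_n(E\R/\Z)$.
Smashing $\beta\colon E\to\Sigma^nI\Z$ with Moore spectra and taking $\pi_n$ therefore gives
\begin{align*}
\beta_\R\colon V_E^{-n}\to\R,\qquad \beta_{\R/\Z}\colon\widehat E^{1-n}(\pt)\to\R/\Z.
\end{align*}
We extend $\beta_\R$ by zero to the other degrees of $V_E^\bullet$.

We turn to pushforwards.
As $E$ is rationally even, $\widehat E$ is multiplicative \cite{Upmeier}.
For a vector bundle $V\to Z$, the group $\widehat E^*(\overline V)$ is a module over $\widehat E^*(Z)$, naturally in bundle maps and compatibly with $R$, $I$ and $a$.

Let $V$ have rank $r$ and a stable normal $G$-structure.
Its Thom class is the composite $\overline V\to\Sigma^rMTG\to\Sigma^rE$.
A {\it differential Thom class} is a lift $\widehat\nu\in\widehat E^r(\overline V)$ of it, and we put
\begin{align*}
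\Td(\widehat\nu)=\int_{V/Z}R(\widehat\nu)\in\Omega^0_{\mathrm{clo}}(Z;\Ori(V)\otimes V_E^\bullet).
\end{align*}
Two differential Thom classes are {\it homotopic} if they are the ends of one over $[0,1]\times Z$ whose form $\Td$ is pulled back from $Z$.
Pushforwards are defined (\cite[Sections 4.8--4.10]{Bunke}, \cite[Appendix A.3]{Y}) using differential Thom classes $\widehat\nu(g^\perp)$ attached, up to homotopy, to the differential stable normal $G$-structures $g^\perp$.
We use two of the conditions that characterize them.
\begin{enumerate}
\item[(T1)] $\Td(\widehat\nu(g^\perp))=\cw_{g^\perp}(\ch(\cG))$.
\item[(T2)] $\varphi^*\widehat\nu(g^\perp)$ is homotopic to $\widehat\nu(\varphi^*g^\perp)$ for every smooth map $\varphi$ into the base.
\end{enumerate}
Applied over $[0,1]\times Z$, they show that homotopic structures have homotopic classes.

Let $M$ be a closed manifold with a differential stable $G$-structure $g$ on $TM$.
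Embed $M$ in $\R^q$ with a tubular neighborhood $V$, and let $\mathrm{col}\colon S^q\to\overline V$ be the collapse.
Then $g$ induces a normal structure $g^\perp$ on $V$ with the same principal bundle and connection.
The {\it differential pushforward} of $\widehat x\in\widehat E^*(M)$ is
\begin{align}\label{eq_push}
(p_M,g)_*\widehat x=\int_{S^q}\mathrm{col}^*\bigl(\widehat x\cdot\widehat\nu(g^\perp)\bigr)\in\widehat E^{*-\dim M}(\pt),
\end{align}
computed with any such embedding.

\begin{defn}[{$\Phi_\cG$, \cite[Subsection 3.3]{Y}}]\label{def_Phi}
For $\widehat e\in\widehat E^k(X)$, the element $\Phi_\cG(\widehat e\otimes\beta)\in(\widehat{I\Omega^G_\dR})^{k+n}(X)$ is the pair $(\omega,h)$ with
\begin{align*}
\omega=\beta_\R\bigl(R(\widehat e)\wedge\ch(\cG)\bigr),\qquad
h(M,g,f)=\beta_{\R/\Z}\bigl((p_M,g)_*f^*\widehat e\bigr).
\end{align*}
\end{defn}

\subsection{Holonomy in terms of torsors}\label{subsec_hol}

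In this subsection we show that the real lifts of a holonomy correspond to nullhomotopies.
Neither $G$ nor the product on $E$ plays a role here.

Represent $\beta$ by an actual map of spectra, after replacing $E$ by a CW approximation if necessary; this does not change $\widehat E$.
Let $\kappa\in Z^0(I\Z;\R)$ be a fundamental cocycle.
By the naturality of $\ch$, there is $\theta\in C^{n-1}(E;\R)$ with $\delta\theta=\beta_\R\iota_E-\beta^*\kappa$.
The formula
\begin{align*}
\widehat\beta[c,b,\zeta]=[\beta\circ c,\ \beta_\R b+c^*\theta,\ \beta_\R\zeta]
\end{align*}
defines maps $\widehat\beta\colon\widehat E^j\to\widehat{I\Z}{}^{j+n}$ which commute with pullbacks and with $\int_{S^q}$.

\begin{lem}\label{lem_point}
Let $\widehat x\in\widehat E^{1-n}(\pt)$, and write $\widehat\beta(\widehat x)=[y,v,0]$ with $y\in I\Z_1$ and $v\in\R$.
For every path $D$ from the base point to $y$,
\begin{align*}
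\beta_{\R/\Z}(\widehat x)\equiv v+\langle\kappa,D\rangle\pmod\Z.
\end{align*}
\end{lem}

\begin{proof}
Let $w$ be the $0$-cochain on $[0,1]$ with $\delta w=-D^*\kappa$ and $w(1)=v$.
The differential function $(D,w,0)$ shows that $[y,v,0]=a(v+\langle\kappa,D\rangle)$.
So it suffices to see that $\widehat\beta$ corresponds to $\beta_{\R/\Z}$ under \eqref{eq_flat}.

On $\ker R$, the map $\widehat\beta$ is the map of homotopy fibers given by $\beta$, $\beta_\R$ and the homotopy $\theta$.
Thus $\widehat\beta$ and $\beta_{\R/\Z}$ both come from maps $E\R/\Z\to\Sigma^nI(\R/\Z)$ which complete $\beta$ and its realification to a map of the cofiber sequences \eqref{eq_cofiber}.
The difference of these two maps vanishes on $E\R$ and lifts to $\Sigma^nH\R$.
On $\pi_n(E\R/\Z)$ it therefore kills $a(V_E^{-n})$ and all torsion elements.
These elements generate the group.
Indeed, $\pi_{n-1}E$ is torsion, so $m\widehat x=a(\alpha)$ for some $m\ge1$ and $\alpha\in V_E^{-n}$, and then $\widehat x-a(\alpha/m)$ is torsion.
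\end{proof}

Let $T$ be the Thom space of a vector bundle over a manifold, let $q\ge1$, and let $\widehat z\in\widehat E^{q+1-n}(T)$.
Define the {\it holonomy} along a smooth pointed map $s\colon S^q\to T$ by
\begin{align*}
\hol(s)=\beta_{\R/\Z}\Bigl(\int_{S^q}s^*\widehat z\Bigr)\in\R/\Z.
\end{align*}
Choose a differential function $(u,b,\zeta)$ representing $\widehat\beta(\widehat z)$.
Thus $u\colon T\to I\Z_{q+1}$ represents $\beta\circ I(\widehat z)$, and
\begin{align}\label{eq_b}
\delta b=\zeta-u^*\kappa,\qquad \zeta=\beta_\R R(\widehat z).
\end{align}
Let $\mathcal N(s)$ be the $\Z$-torsor of homotopy classes of paths from the base point to $u\circ s$ in $\Omega^qI\Z_{q+1}=I\Z_1$.
We also view such a path as a map $D\colon[0,1]\times S^q\to I\Z_{q+1}$.
Since $\kappa$ is a cocycle on the spectrum, the number $\langle\kappa,D\rangle$ is the same in both views and depends only on the class of $D$.

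\begin{prop}\label{prop_hol}
The formula
\begin{align*}
t_s(D)=\langle b,s\rangle+\langle\kappa,D\rangle
\end{align*}
defines an isomorphism from $\mathcal N(s)$ to the $\Z$-torsor of real lifts of $\hol(s)$.
It has the following properties.
\begin{enumerate}
\item Let $H$ be a smooth pointed homotopy from $s$ to $s'$, and let $D'$ be $D$ followed by $u\circ H$. Then
\begin{align*}
t_{s'}(D')-t_s(D)=\int_{[0,1]\times S^q}H^*\zeta.
\end{align*}
\item For all $D\in\mathcal N(s)$ and $D'\in\mathcal N(s')$, we have $t_{s+s'}(D+D')=t_s(D)+t_{s'}(D')$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\widehat\beta(\int_{S^q}s^*\widehat z)=[u\circ s,\langle b,s\rangle,0]$, so $t_s(D)$ lifts $\hol(s)$ by Lemma \ref{lem_point}.
The cocycle $\kappa$ takes the value $1$ on the generator of $\pi_1(I\Z_1)$.
Hence $t_s$ is $\Z$-equivariant, and so it is an isomorphism of torsors.

For (1), the left hand side is $\langle\delta b,H\rangle+\langle u^*\kappa,H\rangle$, which equals $\langle\zeta,H\rangle$ by \eqref{eq_b}.

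For (2), put $S=S^q\vee S^q$ and let $CS$ be its reduced cone.
The real $(q+1)$-form $\zeta$ pulls back to zero on $S$.
By \eqref{eq_b}, the expression
\begin{align*}
\gamma\mapsto\langle(s\vee s')^*b,\partial\gamma\rangle+\langle(D\vee D')^*\kappa,\gamma\rangle
\end{align*}
therefore vanishes on chains in $S$, as well as on boundaries.
So it defines a homomorphism $H_{q+1}(CS,S)\to\R$.
Its values on the two fundamental classes are $t_s(D)$ and $t_{s'}(D')$.
Its value on their sum, computed with the pinch map, is $t_{s+s'}(D+D')$.
\end{proof}

\subsection{The universal Thom class and the proof}\label{subsec_proof}

We now prove the main result.

\begin{thm}[{=Theorem \ref{thm_intro}}]\label{thm_main}
For every manifold $X$, every $k\in\Z$ and every $\widehat e\in\widehat E^k(X)$ with $e=I(\widehat e)$, the element $I(\Phi_\cG(\widehat e\otimes\beta))$ is the class of
\begin{align*}
U\colon X^+\wedge MTG\xrightarrow{e\wedge\cG}\Sigma^kE\wedge E\xrightarrow{\mathrm{multi}}\Sigma^kE\xrightarrow{\beta}\Sigma^{k+n}I\Z.
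\end{align*}
\end{thm}

Put $N=k+n$.
The group $(I\Omega^G)^N(X)$ vanishes for $N<0$, so we assume $N\ge0$.
(For $N=0$ all cycles below are empty, and the argument is unchanged.)

We first fix a finite-dimensional approximation to $MTG$.
The space $BG$ has the homotopy type of a countable CW complex.
Its $(N+1)$-skeleton is countable and finite-dimensional, hence homotopy equivalent to an open subset $B$ of a Euclidean space.
Over $B$, represent the negative of the universal stable bundle by a vector bundle $\xi$ of large even rank $r\ge N+4$.
We obtain an $(N+1)$-connected map
\begin{align}\label{eq_approx}
\Sigma^{-r}\Sigma^\infty\overline\xi\to MTG,
\end{align}
and its composite with $\cG$ is a Thom class $\nu\in E^r(\overline\xi)$.

Exhaust $B$ by compact submanifolds $B_1\subset B_2\subset\cdots$ of codimension zero, each in the interior of the next.
Each $B_j$ maps into a finite stage of the telescope $BG$, so the bundles $\xi|_{B_j}$ carry compatible stable normal $G$-structures.
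Extending connections from each $B_j$ to the next, we get differential structures $g_j^\perp$ with $g^\perp_{j+1}|_{B_j}=g_j^\perp$.
Their pullback along a smooth map $\varphi$ from a compact manifold to $B$ is denoted by $\varphi^*g_\xi^\perp$.
The forms $\cw_{g_j^\perp}(\ch(\cG))$ glue to a closed form $\chi$ on $B$.

Call two differential Thom classes on $V\to Z$ {\it equivalent} if they differ by $a(\alpha)$ with $\int_{V/Z}\alpha$ exact.
Homotopic classes are equivalent.
Indeed, the ends of a homotopy $\widetilde\nu$ differ by $a(\alpha)$ with $\alpha=\int_{[0,1]}R(\widetilde\nu)$, and $\int_{V/Z}\alpha=\pm\int_{[0,1]}\Td(\widetilde\nu)=0$.
Moreover, in \eqref{eq_push} we may replace $\widehat\nu(g^\perp)$ by any equivalent class, because the result changes by
\begin{align}\label{eq_change}
\pm a\Bigl(\int_MR(\widehat x)\wedge\int_{V/M}\alpha\Bigr)=0.
\end{align}

\begin{lem}\label{lem_Thom}
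There is a lift $\widehat\nu\in\widehat E^r(\overline\xi)$ of $\nu$ with $\Td(\widehat\nu)=\chi$.
For every closed $(N-1)$-manifold $M$ and every smooth map $\varphi\colon M\to B$, the class $\varphi^*\widehat\nu$ is equivalent to $\widehat\nu(\varphi^*g_\xi^\perp)$.
\end{lem}

\begin{proof}
Take any lift $\widehat\nu_0$ of $\nu$.
By (T1), the form $\chi-\Td(\widehat\nu_0)$ is exact on each $B_j$.
So all its periods vanish, and it equals $d\sigma$ for a form $\sigma$ on $B$.
Let $\mu$ be an ordinary $\Ori(\xi)$-valued Thom form of $\xi$.
Then $\widehat\nu=\widehat\nu_0+a(\sigma\wedge\mu)$ satisfies $\Td(\widehat\nu)=\chi$.

Since $G_d$ is compact, the real homology of $BG_d$, twisted by the orientation character, lies in even degrees.
Hence $H_i(B;\Ori(\xi))=0$ for odd $i\le N$.
The homology of $M$ is finite-dimensional, so for large $j$ the map $\varphi\colon M\to B_j$ is zero on odd homology with these coefficients.

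Over $B_j$ we can write $\widehat\nu-\widehat\nu(g_j^\perp)=a(\alpha)$, as both classes lift $\nu$.
The form $\int_{\xi/B_j}\alpha$ is closed, because both classes have $\Td=\chi$.
It has total degree $-1$ and $V_E^\bullet$ is even, so its components are forms of odd degree.
Its pullback to $M$ thus has no periods, and is exact.
So $\varphi^*\widehat\nu$ is equivalent to $\varphi^*\widehat\nu(g_j^\perp)$, and (T2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $\Phi_\cG(\widehat e\otimes\beta)=(\omega,h)$.
We must show that $F_U\simeq F_{(\omega,h)}$.
Put
\begin{align*}
q=N-1+r,\qquad T=\overline{X\times\xi}=X^+\wedge\overline\xi,\qquad
\widehat z=\mathrm{pr}_X^*\widehat e\cdot\mathrm{pr}_B^*\widehat\nu\in\widehat E^{q+1-n}(T),
\end{align*}
and choose $(u,b,\zeta)$ for $\widehat z$ as in Subsection \ref{subsec_hol}.
By \eqref{eq_approx} and the Freudenthal suspension theorem, stabilization is an equivalence of Picard groupoids
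\begin{align*}
\pi_{\le1}(\Omega^qT)\simeq\pi_{\le1}((X^+\wedge MTG)_{1-N}).
\end{align*}
The restriction of $U$ to $T$ is $\beta\circ(e\times\nu)=\beta\circ I(\widehat z)$, which is represented by $u$.
So on $\pi_{\le1}(\Omega^qT)$ the functor $F_U$ is isomorphic to $s\mapsto\mathcal N(s)$.

By transversality we may restrict to the equivalent full subgroupoid of collapse maps
\begin{align*}
s\colon S^q\xrightarrow{\mathrm{col}}\overline{\varphi^*\xi}\longrightarrow T.
\end{align*}
Here $M\subset\R^q$ is a closed $(N-1)$-manifold, $(f,\varphi)\colon M\to X\times B$ is smooth, $\varphi^*\xi$ is identified with a tubular neighborhood of $M$, and the second arrow covers $(f,\varphi)$.
Every morphism between such maps is represented by the collapse $H$ of a bordism $W\subset[0,1]\times\R^q$ with data $(f_W,\varphi_W)$ of the same kind.
Under Fact \ref{fact_model} (2), the map $s$ corresponds to the cycle $(M,g,f)$, where $g$ has its bundle and connection pulled back by $\varphi$, and $g^\perp$ is homotopic to $\varphi^*g_\xi^\perp$.
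Likewise $H$ corresponds to a bordism $(W,g_W,f_W)$, and concatenation corresponds to disjoint union.

We compute $F_{(\omega,h)}$ on this subgroupoid.
By Lemma \ref{lem_Thom} and \eqref{eq_change}, we may use $\varphi^*\widehat\nu$ in \eqref{eq_push}.
The naturality of the product then gives
\begin{align*}
h(M,g,f)=\beta_{\R/\Z}\Bigl(\int_{S^q}\mathrm{col}^*(f^*\widehat e\cdot\varphi^*\widehat\nu)\Bigr)
=\beta_{\R/\Z}\Bigl(\int_{S^q}s^*\widehat z\Bigr)=\hol(s).
\end{align*}
For a morphism, we integrate first over the fibers of $\varphi_W^*\xi$ and use $\Td(\widehat\nu)=\chi$, to get
\begin{align*}
\int_{[0,1]\times S^q}H^*\zeta
=\beta_\R\int_Wf_W^*R(\widehat e)\wedge\varphi_W^*\chi
=\int_W\cw_{g_W}(f_W^*\omega).
\end{align*}
Thus $F_{(\omega,h)}$ sends $s$ to the real lifts of $\hol(s)$, and sends $H$ to the addition of $\int H^*\zeta$.
The isomorphisms $t_s$ of Proposition \ref{prop_hol} are natural by (1) and monoidal by (2).
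They form the required isomorphism $F_U\simeq F_{(\omega,h)}$.
\end{proof}

\begin{rem}
In \cite[Subsection 3.1]{Y} the pushforward is also described by Hopkins-Singer orientations.
This amounts to taking $\widehat\nu(g^\perp)$ in $\widehat{MTG}$, and reading the dot in \eqref{eq_push} as the pairing of $\widehat E$ with $\widehat{MTG}$ induced by $\cG$.
We used only that the dot is natural and compatible with $R$, $I$ and $a$.
Also, Lemma \ref{lem_Thom} applies to the identity of the rationally even spectrum $MTG$.
So the proof works with either description as the definition, and does not rely on their agreement.
\end{rem}

\subsection{Examples}\label{subsec_examples}

\subsubsection{Holonomies and eta invariants}
These cases are taken from \cite[Subsection 3.4]{Y}.
In both of them $n=0$ and $\beta$ is the Anderson self-duality element.
For the orientation $MT\mathrm{SO}\to H\Z$ and the class $\widehat e\in\widehat H^2(X;\Z)$ of a hermitian line bundle with connection, $(\omega,h)$ consists of the first Chern form and the holonomy.
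For the Atiyah-Bott-Shapiro orientation $MT\mathrm{Spin}^c\to K$ and the class $\widehat e\in\widehat K^{2l}(X)$ of a hermitian vector bundle with connection, $h$ is the reduced eta invariant of the twisted Dirac operator \cite{FL}.
Theorem \ref{thm_main} expresses the class of each pair in terms of the orientation and the underlying topological bundle.

\subsubsection{Classes invisible on compact manifolds}
Let $X$ be an open manifold homotopy equivalent to the mapping telescope of the degree two map of $S^1$.
Then $\Omega_1^{\mathrm{SO}}(X)=\Z[1/2]$ and $\Omega_2^{\mathrm{SO}}(X)=0$, so
\begin{align*}
(I\Omega^{\mathrm{SO}})^2(X)=\mathrm{Ext}(\Z[1/2],\Z)\neq0.
\end{align*}
Every element of this group is defined by the holonomy of a flat line bundle, and so falls under Theorem \ref{thm_main}.
None is detected by curvature or by torsion bordism classes.
Each also pulls back to zero on every compact manifold, since a map from such a manifold to $X$ factors through $S^1$ up to homotopy.
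This is why the proof uses one differential function on all of $T$, and does not test the equality on compact pieces or on $\Z/m$-manifolds.

\end{document}
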